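\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{cor}[lem]{Corollary}

\newtheorem*{theorem}{Main Theorem}
\newtheorem*{definition}{Definition}

\newcommand{\PSL}{\mathop{\rm PSL}\nolimits}
\newcommand{\rk}{\mathop{\rm rk}\nolimits}
\newcommand{\CiBo}{\mathrm{CiBo}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\o}{^\circ}

\title{Involutions with abelian centralizers\\ in groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a transfer theorem for connected groups of finite Morley rank of odd type: if there is no central involution, then an involution with an abelian centralizer lies outside the derived subgroup. The Cherlin--Zilber conjecture follows for all simple groups having an involution with an abelian centralizer. We also eliminate the configurations $\CiBo_\emptyset$ and $\CiBo_1$ of Deloro and Jaligot when their Borel subgroup is abelian, and we show that connected Frobenius groups of odd type with an abelian complement split.
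\end{abstract}

\section{Introduction}

An involution of a simple group cannot have too small a centralizer. In finite groups this principle rests on transfer and on characters. These tools give Burnside's normal complement theorem, Frobenius' theorem, Glauberman's $Z^*$-theorem \cite{Gla66}, and Suzuki's characterization of $\PSL_2(2^k)$ by the commutativity of its involution centralizers \cite{Suz59}. In algebraic groups the principle rests on root systems and Weyl groups.

None of these tools is available in groups of finite Morley rank, for which our general references are \cite{BN94} and \cite{ABC08}. The Cherlin--Zilber conjecture predicts that the infinite simple ones are algebraic. It is a theorem for groups containing an infinite elementary abelian $2$-subgroup \cite{ABC08}. A connected group with involutions but with no such subgroup is said to have {\em odd type}. Its Sylow $2$-subgroups are then finite extensions of nontrivial {\em $2$-tori}, that is, of divisible abelian $2$-groups \cite{BBC07}. The number of copies of $\mathbb{Z}_{2^\infty}$ in a maximal $2$-torus is the {\em Pr\"ufer $2$-rank}.

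Local analysis is effective when the Pr\"ufer rank is large. For instance the dichotomy of Deloro and Jaligot \cite{DJ13} leads to a bound of $2$ on the Pr\"ufer $2$-rank of nonsolvable {\em $N_\circ\o$-groups} of odd type \cite{DJ16}. These are the groups in which $N\o(A)$ is solvable for every nontrivial definable connected abelian subgroup $A$. Below that bound one meets configurations which a finite group theorist would dismiss by transfer. The simplest is a simple group whose Sylow $2$-subgroup is $\mathbb{Z}_{2^\infty}$ and whose involutions have abelian centralizers. To our knowledge this had not been excluded, even for minimal connected simple groups. We exclude it by constructing the missing transfer homomorphism.

\begin{theorem}
Let $G$ be a connected group of finite Morley rank of odd type with no central involution, and let $i$ be an involution of $G$ whose centralizer is abelian. Then $i\notin G'$.
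\end{theorem}

There is no assumption on the Pr\"ufer rank, on the Weyl group, on the proper simple sections of $G$, or on the fields that $G$ interprets. We obtain a case of the algebraicity conjecture and a case of the $Z^*$-theorem. Here $O(G)$ is the largest definable connected normal subgroup of $G$ without involutions.

\begin{cor}\label{CorSimple}
An infinite simple group of finite Morley rank in which some involution has an abelian centralizer is an algebraic group over an algebraically closed field of characteristic $2$.
\end{cor}

\begin{cor}\label{CorZstar}
Let $G$ be a connected group of finite Morley rank of odd type and Pr\"ufer $2$-rank $1$. If an involution $i$ of $G$ has an abelian centralizer, then $G=O(G)\,C(i)$.
\end{cor}

The method applies to outer automorphisms as well, and hence to groups without involutions. Recall that a {\em Borel} subgroup is a maximal definable connected solvable subgroup.

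\begin{definition}
An automorphism $\alpha$ of order $2$ of a group $G$ is {\em isolated} if, in $G\rtimes\<\alpha\>$, it commutes with none of its other conjugates.
\end{definition}

This is automatic when $G$ has no involutions.

\begin{theo}\label{TheoBorel}
Let $G$ be a connected group of finite Morley rank with no infinite elementary abelian $2$-subgroup. The centralizer of a definable isolated automorphism of $G$ is never an abelian Borel subgroup.
\end{theo}

The classification of \cite{DJ16}, which continues \cite{CJ04} and \cite{BCJ07}, leaves four nonalgebraic configurations where centralizers of involutions are Borel subgroups. Its authors saw no prospect of removing any of them. In two of them, $\CiBo_\emptyset$ and $\CiBo_1$, the involution is isolated, and Theorem \ref{TheoBorel} removes both when the Borel subgroup is abelian. Corollary \ref{CorCiBo} goes a little further. We do {\em not} remove these configurations for arbitrary Borel subgroups.

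Our last result concerns {\em Frobenius groups}, that is, pairs $1<H<G$ with $H\cap H^g=1$ for all $g\notin H$. It is conjectured in \cite{BN94} that in finite Morley rank they {\em split}, meaning that $H$ has a normal complement.

\begin{theo}\label{TheoFrobenius}
Let $H<G$ be a connected Frobenius group of finite Morley rank in which $H$ contains an involution. If $H$ is abelian, or more generally if $H$ is nilpotent and $H'$ is periodic, then $G=A\rtimes H$ for a definable abelian subgroup $A$.
\end{theo}

The closest earlier work is due to Clausen and Tent \cite{CT23}. They proved splitting for a nilpotent complement containing an involution under any one of three extra assumptions: $H$ is a minimal group; the lines of the associated geometry have rank $1$; or no bad field of characteristic $0$ is interpretable. Zamour \cite{Zam22} treated nilpotent complements under the assumption that all Borel subgroups are generous.

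Several ideas are borrowed. The geometry of involutions comes from \cite[\S11.4]{BN94} and \cite{CT23}. In particular \cite{CT23} shows that the lines of a nonsplit Frobenius group have less than half the rank of the space, and exploits the stabilizer of a line. The map $\zeta$ of \S\ref{S:Disjoint} is the one used in \cite{BBC07}. Sweeping a fiber of the commutator map by cosets of centralizers is Fr\'econ's idea \cite{Fre18}; see also \cite{PW16}. Our starting point is the observation that, when $C(i)$ is abelian, {\em a generic commutator is a product of two involutions}. Fr\'econ's sweeping then makes the lines so long that they must meet, and this turns $\zeta$ into a homomorphism.

The tools are gathered in \S\ref{S:Preliminaries}, and the Main Theorem is proved in \S\ref{S:Proof}. The other results are proved in \S\ref{S:Consequences}. In \S\ref{S:Final} we describe what remains open.

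\section{Preliminaries}\label{S:Preliminaries}

We write $x^g=g^{-1}xg$ and $[u,v]=u^{-1}u^v$. The smallest definable subgroup containing a set $Y$ is denoted by $d(Y)$.

\subsection{Generic elements}

Our hypotheses and conclusions are invariant under elementary equivalence. We therefore work in a sufficiently saturated structure, and we fix a small elementary substructure $\M$ over which the given objects are defined. The words generic, independent and algebraic refer to $\M$, together with any further parameters mentioned. We write $\rk(a/b)$ for the rank of the type of $a$ over $\M\cup\{b\}$. It is additive:
$$\rk(a,b/c)=\rk(a/b,c)+\rk(b/c).$$
A definable set of degree $1$ has a unique generic type. So a property of one generic element, expressed over $\M$, holds of all of them.

\begin{fact}\label{FactWeil}
{\bf (See \cite[Chapter 5]{Poi01})}
Let $G$ be a connected group of finite Morley rank, and $f$ a definable function from the generic elements of $G$ to a definable group. Assume $f(uv)=f(u)f(v)$ for independent generic $u$ and $v$. Then the formula $\pi(g)=f(ga)f(a)^{-1}$, with $a$ generic over $g$, defines a definable homomorphism on $G$ which agrees with $f$ on generic elements.
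\end{fact}

\subsection{Torsion}

\begin{fact}\label{FactBasic}
{\bf (See \cite{BN94} or \cite[Chapter I]{ABC08})}
Let $G$ be a group of finite Morley rank.
\begin{itemize}
\item[$(1)$] Every $2$-element of a definable quotient of $G$ lifts to a $2$-element of $G$.
\item[$(2)$] If $G$ has no involutions, then each $g\in G$ has a unique square root, and this root lies in $d(g)$.
\item[$(3)$] If a definable automorphism of order at most $2$ fixes no nontrivial element of $G$, then it inverts $G$. In this case $G$ is abelian and has no involutions.
\item[$(4)$] An injective definable endomorphism of $G$ is surjective.
\end{itemize}
\end{fact}

\begin{fact}\label{FactTori}
Let $G$ be a connected group of finite Morley rank of odd type, and $T$ a maximal $2$-torus of $G$.
\begin{itemize}
\item[$(1)$] {\bf \cite{BN94}} The maximal $2$-tori of $G$ are conjugate, and $N(T)/C(T)$ is finite.
\item[$(2)$] {\bf \cite[Theorem 1]{AB08}} $C(T)$ is connected.
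\item[$(3)$] {\bf \cite[Theorem 3]{BC09}} Every involution of $G$ lies in a conjugate of $T$.
\item[$(4)$] {\bf \cite[Theorem 1]{BC09}} If $g$ is generic in $G$, then $d(g)$ contains a conjugate of $T$.
\end{itemize}
\end{fact}

The next lemma will provide the target of our homomorphisms.

\begin{lem}\label{LemRigid}
Let $H$ be an $\M$-definable abelian group with finitely many involutions, and $i$ one of them. Suppose that $a\in H$ lies in a subgroup $J$, definable with arbitrary parameters, such that $i\notin J$. Then $a$ lies in an $\M$-definable subgroup $H_0$ such that $i\notin H_0$.
\end{lem}
\proof
For each $k$ the group $H$ has finitely many elements of order $2^k$, so all its $2$-elements are in $\M$. Let $S$ be the set of $2$-elements of $J$, and $D=d(S)\leq J$. Then $D$ is $\M$-definable, and $J/D$ has no involutions by Fact \ref{FactBasic} $(1)$.

By the same fact, a product of two definable subgroups of $H/D$ without involutions has no involutions. So $H/D$ has a largest definable connected subgroup $O/D$ without involutions, and $O$ is $\M$-definable. Since $(J/D)\o\leq O/D$, the group $JO/O$ is finite, of odd order $e$ say. Let
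$$H_0=\{\theta\in H~|~\theta^e\in O\}.$$
Then $a\in H_0$. If $i\in H_0$, then $i=i^e\in O$, whence $i\in D\leq J$, a contradiction.
\qed

\subsection{Points and lines}\label{S:Lines}

In this subsection $G$ is a connected group of finite Morley rank with no infinite elementary abelian $2$-subgroup. We are given an involution $i$ which normalizes $G$ without centralizing it, and $G\<i\>$ has finite Morley rank. The involution may or may not lie in $G$. Centralizers are taken in $G$.

The elements of $X=i^G$ are called {\em points}, and $G\<i\>$ acts on them by conjugation. Let
$$H=C(i),\qquad H_x=C(x)\ \ (x\in X),\qquad n=\rk X,\qquad h=\rk H.$$
Then $X$ has degree $1$ and $\rk G=n+h$. For $\theta\in Z(H)$ and $x=i^g$ we put $\theta_x=\theta^g$, which does not depend on the choice of $g$.

A {\em generic pair} or {\em triple} consists of independent generic points. If $y$ and $z$ are independent generic points, then conjugating by an element generic over them shows that $(i,y,z)$ is conjugate to a generic triple.

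\begin{lem}\label{LemLine}
Let $x\neq y$ be points with $H_x\cap H_y=1$, and let $A=C(xy)$.
\begin{itemize}
\item[$(1)$] $A$ is abelian, is inverted by $x$, and has no involutions.
\item[$(2)$] The set of points inverting $xy$ is exactly $xA$.
\item[$(3)$] Let $t(x,y)$ be the square root of $xy$ in $A$. Both $t(x,y)$ and the point $x\,t(x,y)$ conjugate $x$ to $y$.
\end{itemize}
\end{lem}
\proof
The involution $x$ inverts $xy$, so it normalizes $A$. Its centralizer in $A$ is $H_x\cap H_y=1$, and $(1)$ follows from Fact \ref{FactBasic} $(3)$. For $a\in A$ we have $x^a=xa^2$. Hence $xA\subseteq X$, and $(3)$ holds. The elements of $xA$ invert $xy$. Conversely if a point $x'$ inverts $xy$, then $xx'\in A$.
\qed

\bigskip
We call $xA$ the {\em line} through $x$ and $y$, and $x\,t(x,y)$ their {\em midpoint}.

\begin{lem}\label{LemRankLine}
Suppose that $H_x\cap H_y=1$ for a generic pair $(x,y)$. Let $A=C(xy)$ and $\ell=\rk A$. Then $\rk(xy)=2n-\ell$. If $\ell=n$, then $G=A\o\rtimes H_x$.
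\end{lem}
\proof
Let $c=xy$. By Lemma \ref{LemLine} the pairs of points with product $c$ are the pairs $(x',x'c)$ with $x'\in xA$. So $2n=\rk(x,y)\leq \rk(c)+\ell$. Taking $x'$ generic in this line over $c$ gives $\rk(c)+\ell\leq 2n$.

Suppose $\ell=n$, and let $\theta\in H_x$. The sets $xA$ and $xA^\theta$ are both generic in $X$, so $A\cap A^\theta$ has rank $n$. Hence $\theta$ normalizes $A\o$. The group $A\o\rtimes H_x$ has rank $n+h$, so it is $G$.
\qed

\bigskip
Everything will come from the following identity.

\begin{lem}\label{LemIdentity}
Let $p$ and $m$ be points, $u\in Z(H_p)$, and $g\in G$. If $p^g=p^m$, then
$$u^g=u^m\qquad\mbox{and}\qquad [u,g]=m^u\,m.$$
\end{lem}
\proof
The element $gm$ centralizes $p$. So it lies in $H_p\<p\>$, and it centralizes $u$. Thus $u^g=u^m$, and $[u,g]=u^{-1}mum$.
\qed

\begin{lem}\label{LemFixed}
Suppose that $H$ is abelian and connected, and that generic elements of $G$ fix a point. Then the map $(\theta,p)\mapsto\theta_p$ sends generic elements of $H\times X$ to generic elements of $G$. Conversely a generic $u\in G$ has finitely many fixed points, and whenever $u=\theta_p$ the pair $(\theta,p)$ is generic in $H\times X$.
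\end{lem}
\proof
If $u$ is generic and $u=\theta_p$, then $n+h=\rk(u)\leq\rk(\theta,p)\leq n+h$. So $(\theta,p)$ is generic and is algebraic over $u$. This holds for every fixed point $p$ of $u$, so there are finitely many. The first claim follows because $H\times X$ has degree $1$.
\qed

\section{Proof of the Main Theorem}\label{S:Proof}

We recall the statement.

\begin{theorem}
Let $G$ be a connected group of finite Morley rank of odd type with no central involution, and let $i$ be an involution of $G$ whose centralizer is abelian. Then $i\notin G'$.
\end{theorem}

The proof has two cases, according to whether two generic conjugates of $C(i)$ meet trivially or not. The first case depends on a rank inequality. We prove it in the setting of \S\ref{S:Lines}, as it will also be needed for outer automorphisms.

\subsection{Lines must meet}

\begin{prop}\label{PropMeet}
In the setting of \S\ref{S:Lines}, suppose that $H$ is abelian and connected, and that:
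\begin{itemize}
\item[$(a)$] $H_x\cap H_y=1$ for a generic pair $(x,y)$;
\item[$(b)$] generic elements of $G$ fix a point;
\item[$(c)$] the product $xy$ of a generic pair is not generic in $G$.
\end{itemize}
Then $C(xy)\cap C(xz)$ is infinite for a generic triple $(x,y,z)$.
\end{prop}

We keep these assumptions for the next three lemmas, and we let $\ell$ be as in Lemma \ref{LemRankLine}.

\begin{lem}\label{LemCommutator}
Let $u$ and $v$ be independent generic elements of $G$, and $c=[u,v]$. Then
$$\rk(u/c)\leq h+\ell\qquad\mbox{and}\qquad\rk(v/u,c)\geq h.$$
\end{lem}
\proof
Let $p$ be a fixed point of $u$. By Lemma \ref{LemFixed} it is generic in $X$ and algebraic over $u$. As $v$ is generic over $(u,p)$, so is the point $p^v$. In particular $(p,p^v)$ is a generic pair; let $m$ be its midpoint. Since $p^m=p^v$,
$$\rk(m/u)=\rk(m/u,p)\geq\rk(p^v/u,p)=n.$$
So $u$ and $m$ are independent and generic, and therefore $(m^u,m)$ is a generic pair.

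By Lemma \ref{LemIdentity} we have $c=m^um$. Thus $c$ is definable over $(u,m)$, and $\rk(c)=2n-\ell$ by Lemma \ref{LemRankLine}. It follows that
$$\rk(u/c)\leq\rk(u,m/c)=(n+h)+n-(2n-\ell)=h+\ell.$$
Also $\rk(c/u)\leq\rk(m/u)=n$, so $\rk(v/u,c)=\rk(v/u)-\rk(c/u)\geq h$.
\qed

\begin{lem}\label{LemLong}
$h\leq\ell$, and consequently $n<2\ell$.
\end{lem}
\proof
Let $u$, $v$ and $c$ be as in Lemma \ref{LemCommutator}. Let $p$ and $q$ be fixed points of $u$ and $v$ respectively, so that $(p,q)$ is a generic pair. Take $b$ generic in $H_q$ over $(u,v,q)$. Then $u$ is generic over $(v,b)$, so $bu$ and $v$ are independent and generic. Since $b$ commutes with $v$, we have $[bu,v]=c$. Lemma \ref{LemCommutator}, applied to $(bu,v)$, gives
$$\rk(b/u,c)=\rk(bu/u,c)\leq\rk(bu/c)\leq h+\ell.$$

We claim that $v$ is algebraic over $(u,c,b)$. By Lemma \ref{LemFixed}, $q$ is algebraic over $b$. Now $v$ belongs to the set
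$$\{v'\in H_q~|~u^{v'}=uc\},$$
which is a coset of $C(u)\cap H_q$. The group $C(u)$ permutes the finitely many fixed points of $u$, so $H_p$ has finite index in it. As $H_p\cap H_q=1$, the coset is finite, and the claim is proved.

Using Lemma \ref{LemCommutator} again, we obtain
$$\rk(b/u,c)=\rk(b,v/u,c)=\rk(b/u,v)+\rk(v/u,c)\geq 2h.$$
Hence $h\leq\ell$. By $(c)$ and Lemma \ref{LemRankLine} we have $2n-\ell<n+h$, so $n<h+\ell\leq 2\ell$.
\qed

\begin{lem}\label{LemTwoLines}
Let $(x,y,z)$ be a generic triple, $A_1=C(xy)$ and $A_2=C(xz)$. Then $\rk(A_1\cap A_2)\geq 2\ell-n$.
\end{lem}
\proof
Consider the map from $A_1\times A_2$ to $X$ given by $(a,u)\mapsto x^{ua}$. It suffices to show that its fibers have rank at most $\rk(A_1\cap A_2)$.

Fix $(a,u)$, let $(a',u')$ be in the same fiber, and put $b=aa'^{-1}\in A_1$. Then $x^{ub}=x^{u'}$. As $x$ inverts $A_1$ and $A_2$, this reads
$$bu^2b=u'^2.$$
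In particular $b$ determines $(a',u')$.

Let $w=ubu$ and $w'=uu'\in A_2$. Both are inverted by $x$, and $w^2=w'^2$. By Fact \ref{FactBasic} $(2)$ in $A_2$ we have $w'\in d(w^2)$, so $w$ and $w'$ commute. Therefore $k=ww'^{-1}$ satisfies $k^2=1$ and lies in $H_x$. There are only finitely many such $k$. Finally
$$b=u^{-1}kw'u^{-1}\in A_1\cap k^uA_2,$$
and for each $k$ this intersection is empty or is a coset of $A_1\cap A_2$.
\qed

\bigskip
Proposition \ref{PropMeet} follows from Lemmas \ref{LemLong} and \ref{LemTwoLines}.

\subsection{Reductions}

Let now $G$ and $i$ be as in the Main Theorem. We argue by induction on $\rk G$.

The center $Z$ of $G$ has no involutions. So if $k$ is an involution and $k^g\in kZ$, then $k^g=k$. Together with Fact \ref{FactBasic} $(1)$, this shows that $G/Z$ has no central involution and that the centralizer of $iZ$ is $C(i)/Z$. It is enough to prove the theorem for $G/Z$. If $Z$ is infinite, induction applies. If $Z$ is finite, then $G/Z$ is centerless, because $G$ is connected. So we may assume
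$$Z(G)=1.$$

We use the notation of \S\ref{S:Lines}. By Fact \ref{FactTori} the involution $i$ lies in a maximal $2$-torus $T$. As $H$ is abelian, $H=C(T)$. Hence $H$ is connected, and generic elements of $G$ fix a point. The group $H$ has finitely many involutions, and its only maximal $2$-torus is $T$.

In each of the two cases we shall find a definable subgroup $H_0\leq H$ and a homomorphism $\pi:G\to H/H_0$ such that $\pi(i)\neq 1$. As $H/H_0$ is abelian, this will give $i\notin G'$.

\subsection{When generic conjugates of $H$ are disjoint}\label{S:Disjoint}

Suppose first that
$$H_x\cap H_y=1\quad\mbox{for a generic pair }(x,y).\leqno(1)$$
Then $d(xy)$ has no involutions by Lemma \ref{LemLine}, so $xy$ is not generic in $G$ by Fact \ref{FactTori} $(4)$. Thus Proposition \ref{PropMeet} applies.

For $g$ generic in $G$ let
$$\zeta(g)=g\cdot t(i,i^g)^{-1}\in H.$$
Note that $\zeta(ig)=i\,\zeta(g)$.

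Let $u$ and $v$ be independent and generic, and put $y=i^v$ and $z=i^{uv}$. These are independent generic points, and $t(i,i^u)^v=t(y,z)$. Hence
$$uv=\zeta(u)\,t(i,i^u)\,v=\zeta(u)\,v\,t(y,z)=\zeta(u)\,\zeta(v)\,t(i,y)\,t(y,z),$$
and therefore
$$\zeta(uv)=\zeta(u)\,\zeta(v)\,a,\qquad\mbox{where }\ a=t(i,y)\,t(y,z)\,t(z,i)\in H.$$

By Proposition \ref{PropMeet} the group $A_0=C(iy)\cap C(iz)$ is infinite. It is inverted by $i$, and hence also by $y$ and $z$. So it is centralized by $iy$, $yz$ and $zi$. Each of the three factors of $a$ lies in the definable hull of one of these elements, so $a\in C_H(A_0)$. On the other hand $i\notin C_H(A_0)$, since $A_0$ is nontrivial and has no involutions.

By Lemma \ref{LemRigid}, $a$ lies in an $\M$-definable subgroup $H_0\leq H$ with $i\notin H_0$. So $\zeta(uv)\equiv\zeta(u)\zeta(v)$ modulo $H_0$, for this and hence for every independent generic pair $(u,v)$. Fact \ref{FactWeil} gives a homomorphism $\pi:G\to H/H_0$. For $g$ generic,
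$$\pi(i)=\zeta(ig)\zeta(g)^{-1}H_0=iH_0\neq 1,$$
as required.

\subsection{When generic conjugates of $H$ meet}

Suppose now that
$$H_x\cap H_y\neq 1\quad\mbox{for a generic pair }(x,y).\leqno(2)$$

\begin{lem}\label{LemPair}
Every generic pair $(x,y)$ lies in a definable connected subgroup $K$ which contains $H_x$ and $H_y$, and such that $x\notin K'$ and $y\in x^K$.
\end{lem}
\proof
Let $M=H_x\cap H_y$. We first show that $M$ has no involutions. Otherwise, after conjugating $x$ to $i$, some involution $k\in H$ commutes with a generic point. As $k\in\M$, the group $C(k)$ contains a generic subset of $X$, and so do its conjugates. By the descending chain condition, the intersection of all these conjugates is a finite intersection, so it meets $X$. Being normal, it contains $i$. Thus all conjugates of $k$ lie in $H$. They are then finite in number, and $k$ is central, a contradiction.

Let $K=C\o(M)$. It contains $H_x$ and $H_y$, and it is proper because $Z(G)=1$. Since $x,y\in K$, we have $Z(K)\leq M$. So $K$ has no central involution, and $x\notin K'$ by induction.

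An involution of $d(xy)$ would commute with $x$ and $y$, and so would lie in $M$. Hence $xy$ has a square root in $d(xy)\leq K$, and this root conjugates $x$ to $y$.
\qed

\bigskip
For $u$ generic in $G$ let $\Theta(u)=u^G\cap H$. By Lemma \ref{LemFixed} this set is finite and nonempty.

\begin{lem}\label{LemTheta}
There is an $\M$-definable subgroup $H_0\leq H$, with $i\notin H_0$, such that
$$\Theta(u)\,\Theta(v)\subseteq\Theta(uv)\,H_0$$
for all independent generic $u$ and $v$.
\end{lem}
\proof
Let $\theta\in\Theta(u)$ and $\varphi\in\Theta(v)$, say $u=\theta_x$ and $v=\varphi_y$. By Lemma \ref{LemFixed} the tuple $(\theta,x,\varphi,y)$ is generic in $(H\times X)^2$. Let $K$ be given by Lemma \ref{LemPair}.

The element $uv$ lies in $K$ and is generic in $G$. So $d(uv)$ contains a maximal $2$-torus of $G$. This torus lies in $K$, and is therefore conjugate in $K$ to the maximal $2$-torus of $H_x$. Hence $uv$ is conjugate in $K$ to an element $\psi_x$ of $H_x$, with $\psi\in\Theta(uv)$. As $y\in x^K$, we have modulo $K'$
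$$\psi_x\equiv\theta_x\varphi_y\equiv\theta_x\varphi_x.$$
So $\psi^{-1}\theta\varphi$ lies in the definable subgroup $\{\eta\in H~|~\eta_x\in K'\}$, which does not contain $i$.

Let $H_0$ be given by Lemma \ref{LemRigid}. Then $\theta\varphi\in\Theta(\theta_x\varphi_y)H_0$. This is a property of the generic type of $(H\times X)^2$, so it holds for all choices of $u$, $v$, $\theta$ and $\varphi$.
\qed

\begin{lem}\label{LemSingle}
For $v$ generic, $\Theta(v)$ is contained in a single coset of $H_0$.
\end{lem}
\proof
Let $\varphi,\varphi'\in\Theta(v)$. Both $d(\varphi)$ and $d(\varphi')$ contain $T$, so $\varphi'=\varphi^w$ for some $w\in N(T)=N(H)$. As $N(T)/H$ is finite, we may take $w\in\M$.

Let $e=\varphi^{-1}\varphi^wH_0\in H/H_0$. It is algebraic over $v$. If $u$ is generic over $v$, then by Lemma \ref{LemTheta} it is a quotient of two elements of the finite set $\Theta(uv)H_0/H_0$. So it is also algebraic over $uv$. As $v$ and $uv$ are independent, $e$ is in $\M$.

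Thus the homomorphism $\eta\mapsto\eta^{-1}\eta^wH_0$ takes the constant value $e$ on the generic elements of the connected group $H$. Hence $e=e^2$, and $e=1$.
\qed

\bigskip
By Lemmas \ref{LemTheta} and \ref{LemSingle} and Fact \ref{FactWeil}, the map $v\mapsto\Theta(v)H_0$ extends to a homomorphism $\pi:G\to H/H_0$. If $(\theta,x)$ is generic in $H\times X$, then $\pi(\theta)=\pi(\theta_x)=\theta H_0$. So the restriction of $\pi$ to $H$ is the natural projection, and $\pi(i)\neq 1$.

The Main Theorem is proved.
\qed

\section{Consequences}\label{S:Consequences}

\subsection{Algebraicity and the $Z^*$-theorem}

\begin{proof}[Proof of Corollary \ref{CorSimple}]
An infinite simple group of finite Morley rank is connected, perfect and centerless. By the Main Theorem our group is not of odd type. So it has an infinite elementary abelian $2$-subgroup, and the main theorem of \cite{ABC08} applies.
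\end{proof}

The groups $\PSL_2(K)$ in characteristic $2$ show that the conclusion does occur.

\begin{proof}[Proof of Corollary \ref{CorZstar}]
By Fact \ref{FactTori} all involutions are conjugate to $i$. If $i$ is central there is nothing to prove. Otherwise the Main Theorem shows that the definable connected group $G'$ has no involutions, so $G'\leq O(G)$. For $g\in G$ the element $ii^g$ lies in $G'$, and it has a square root $t\in d(ii^g)$. Then $i^t=i^g$, so $g\in C(i)G'$.
\end{proof}

\subsection{Abelian Borel subgroups}

\begin{proof}[Proof of Theorem \ref{TheoBorel}]
Take a counterexample $(G,i)$ with $\rk G$ minimal. We work in $G\rtimes\<i\>$ with the notation of \S\ref{S:Lines}, so that $H$ is a proper abelian Borel subgroup.

We first note that
$$d(xy)\mbox{ has no involutions, for all points }x\mbox{ and }y.\leqno(*)$$
Indeed $D=d(xy)$ is inverted by $x$, and its squares form a subgroup of index at most $2$. If $k\in D$ is an involution, then $k=u^2$ or $xy=ku^2$ for some $u\in D$. Accordingly $xk=x^u$ or $(xk)^u=y$. In both cases $xk$ is a point which commutes with $x$, contrary to isolation.

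Let $N=\bigcap_{x\in X}H_x$. If $i^g\in iN$, then $i^g$ commutes with $i$, so $g\in H$. Hence the centralizer of $i$ in $G/N$ is $H/N$, which is again a proper abelian Borel subgroup. By $(*)$ and Fact \ref{FactBasic} $(1)$, $i$ remains isolated. So we may assume $N=1$.

Let $1\neq b\in H$. Then $b$ is not central in $G$, so $C\o(b)$ is a proper $i$-invariant subgroup containing $H$. By minimality,
$$C\o(b)=H.$$
Thus $b\in H_y$ implies $H_y=H$. A Borel subgroup has finite index in its normalizer, so this happens for only finitely many points $y$. Condition $(a)$ of Proposition \ref{PropMeet} follows. So does condition $(b)$, since the map $(\theta,p)\mapsto\theta_p$ has finite fibers away from $\theta=1$.

For $(c)$, it is enough to see that a nontrivial product $xy$ fixes no point $p$. If it did, $px$ would invert $xy$. By $(*)$ we have $px\in d((px)^2)$, so $px$ would also centralize $xy$. Then $xy$ would be an involution, contrary to $(*)$.

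Now let $(x,y,z)$ be a generic triple. By Proposition \ref{PropMeet} the group $A_0=C(xy)\cap C(xz)$ is infinite. It is inverted by $x$ and has no involutions, so $A_0\o\nleq H_x$. Hence no nontrivial element of $H_x$ centralizes $A_0$. By Fact \ref{FactBasic} $(3)$ the group $C(A_0)$ is abelian. It contains $xy$ and $xz$, so $z$ lies on the line through $x$ and $y$. As $z$ is generic over $(x,y)$, this line has rank $n$. By Lemma \ref{LemRankLine} the group $G$ is solvable, and so $G=H$, a contradiction.
\end{proof}

\subsection{Frobenius groups}

\begin{fact}\label{FactFrobenius}
{\bf \cite[\S6]{CT23}}
Let $H<G$ be a connected Frobenius group of finite Morley rank in which $H$ contains an involution. Then $G$ has odd type, and $H$ is definable, is connected, and has a unique involution.
\end{fact}

\begin{fact}\label{FactNilpotent}
{\bf \cite[Chapter 6]{BN94}}
A connected nilpotent group of finite Morley rank is a central product $D*U$ of definable connected subgroups, with $D$ divisible and $U$ of bounded exponent. Moreover $D'$ is torsion-free.
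\end{fact}

\begin{proof}[Proof of Theorem \ref{TheoFrobenius}]
Let $i$ be the involution of $H$. Then $H=C(i)$, and we use the notation of \S\ref{S:Lines}. Write $H=D*U$ as in Fact \ref{FactNilpotent}. As $H'$ is periodic, $D$ is abelian, and so it is central in $H$. By Fact \ref{FactTori} $(3)$ there is $\psi\in D$ with $\psi^2=i$.

A nontrivial element of $G$ fixes at most one point. So Lemma \ref{LemLine} applies to every pair of points $x\neq y$. Let $A=C(xy)$. We record three consequences.
\begin{itemize}
\item[(i)] Since $A$ has no involutions, $xy$ fixes no point.
\item[(ii)] Each $a\in A\setminus\{1\}$ is the product of the points $x$ and $xa$. So $C(a)$ is abelian, and $C(a)=A$. Hence two distinct lines through $x$ have no other common point, and $N_{H_x}(A)$ acts freely on $A\setminus\{1\}$.
\item[(iii)] If $1\neq\theta\in N_{H_x}(A)$, then every element of $\theta A$ is conjugate to $\theta$ under $A$. Indeed $\theta^b=\theta\cdot(b^\theta)^{-1}b$, and the endomorphism $b\mapsto (b^\theta)^{-1}b$ of $A$ is injective, hence surjective.
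\end{itemize}
Let $\ell$ be the rank of the line through a generic pair. By Lemma \ref{LemRankLine} it suffices to prove that $\ell=n$.

\medskip\noindent
{\em Step 1. If $(x,y)$ is a generic pair and $A=C(xy)$, then $N\o_{H_x}(A)$ is infinite and central in $H_x$.}

The conjugates of $H$ cover a generic subset of $G$. So $xy$ is not generic by (i), and $n-\ell<h$ by Lemma \ref{LemRankLine}. By (ii) the $H_x$-orbit of the line $xA$ has rank at most $n-\ell$. Hence $P=N\o_{H_x}(A)$ is infinite.

By Zilber's field theorem \cite[Theorem 9.1]{BN94}, an infinite definable abelian subgroup of $P$, acting freely on $A\setminus\{1\}$, embeds in the multiplicative group of a field. So it cannot have bounded exponent. As infinite nilpotent groups of finite Morley rank have infinite centers, Fact \ref{FactNilpotent} shows that $P$ is divisible. Hence $P$ lies in the divisible part of $H_x$, which is central.

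\medskip\noindent
{\em Step 2. If $(x,y)$ is a generic pair, then $\psi_y$ normalizes $C(xy)$.}

The map $y\mapsto x^{\psi_y}$ is injective. Indeed for $y'\neq y$ we have $\psi_{y'}=\psi_y^m$, where $m$ is the midpoint of $y$ and $y'$. So $\psi_y\psi_{y'}^{-1}$ is a nontrivial product of two points, and by (i) it does not fix $x$.

Put $g=\psi_y$ and $z=x^g$. By the above, $(x,z)$ is a generic pair. Let $A=C(xz)$ and $a=t(x,z)$, so that $g=\theta a$ with $\theta\in H_x$. By Step 1 there is $\lambda\in Z(H_x)\setminus\{1,x\}$ normalizing $A$. We compute $[g,\lambda]$ in two ways. Since $\lambda$ commutes with $\theta$,
$$[g,\lambda]=a^{-1}a^\lambda\in A\setminus\{1\}.$$
On the other hand let $m$ be the midpoint of $y$ and $y^\lambda$. By Lemma \ref{LemIdentity},
$$[g,\lambda]=m^g\,m.$$
So $m$ and $m^g$ invert a nontrivial element of $A$, and they lie on the line $xA$.

We have $m\neq x$, for otherwise $\lambda x$ would fix both $x$ and $y$. Thus $xm$ and $(xm)^g=zm^g$ are nontrivial elements of $A$, and $g$ normalizes $A$ by (ii). So does $\theta$, and $\theta\neq 1$ by (i). By (iii), $g$ is conjugate to $\theta$ under $A$, so its fixed point $y$ lies on $xA$. Hence $C(xy)=A$, which is normalized by $g$.

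\medskip\noindent
{\em Step 3. $\ell=n$.}

Let $(p,q)$ be a generic pair. By Step 2, $\psi_p$ normalizes $C(pq)$. By (iii) the element $\psi_p\,q=\psi_p^{-1}\cdot pq$ is conjugate to $\psi^{-1}$. Likewise $\psi_p^{-1}q$ is conjugate to $\psi$.

Now let $(p,q,s)$ be a generic triple, and write $\psi_p\,q=\psi_r^{-1}$. The points $p$ and $r$ are interdefinable over $q$, so $(r,s)$ is a generic pair. Hence $\psi_p\,qs=\psi_r^{-1}s$ lies in the class $\psi^G$, which has rank $n$. Therefore
$$2n-\ell=\rk(qs)=\rk(qs/p)\leq n,$$
and $\ell=n$.
\end{proof}

\subsection{Groups with solvable local subgroups}

We quote the part of the classification that we need, together with the Uniqueness Theorem in positive characteristic. A {\em $p$-unipotent} group is a definable connected nilpotent $p$-group of bounded exponent.

\begin{fact}\label{FactCiBo}
{\bf \cite{DJ16}}
Let $\hat G$ be a connected group of finite Morley rank of odd type, and $G$ a definable connected nonsolvable normal $N_\circ\o$-subgroup. Suppose that no two distinct involutions of $\hat G$ commute, and that $C_G\o(i)$ is solvable for each involution $i$ of $\hat G$. Then each $C_G(i)$ is a self-normalizing Borel subgroup of $G$. Moreover either $G$ has no involutions (type $\CiBo_\emptyset$), or $G$ contains all those of $\hat G$ (type $\CiBo_1$).
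\end{fact}

\begin{fact}\label{FactUniqueness}
{\bf \cite[Corollary 4.4]{DJ12}}
In an $N_\circ\o$-group, a nontrivial $p$-unipotent subgroup lies in a unique Borel subgroup.
\end{fact}

\begin{cor}\label{CorCiBo}
In types $\CiBo_\emptyset$ and $\CiBo_1$ the Borel subgroup $H=C_G(i)$ is not abelian. In type $\CiBo_1$, if $H$ is nilpotent, then $H'$ has elements of infinite order.
\end{cor}
\proof
Conjugation by $i$ is an isolated automorphism of $G$, so the first claim is a case of Theorem \ref{TheoBorel}.

For the second, take $G$ of type $\CiBo_1$ and of minimal rank such that $H$ is nilpotent and $H'$ is periodic. The center of $G$ is finite of odd order, and after factoring it out we may assume $Z(G)=1$. Write $H=D*U$. As before $D$ is central in $H$ and contains $i$. Since $H$ is not abelian, $U\neq 1$. So $Z(H)$ contains a nontrivial $p$-unipotent subgroup $V$ for some prime $p$.

Let $1\neq b\in H$. The proper subgroup $C\o(b)$ contains $D$ and $V$. It is solvable, since otherwise Fact \ref{FactCiBo} would make it a smaller counterexample. So $C\o(b)\leq H$ by Fact \ref{FactUniqueness}. If $b$ also lies in $H^g$, then $i^g\in D^g\leq C\o(b)\leq H$. Hence $i^g=i$ and $g\in H$. Thus $H<G$ is a Frobenius group, and Theorem \ref{TheoFrobenius} shows that $G$ is solvable, a contradiction.
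\qed

\section{Afterword}\label{S:Final}

The decisive use of commutativity is in Lemma \ref{LemIdentity}, which applies only to elements that are central in a point stabilizer. When $H$ is abelian these are generic in $G$, and Lemma \ref{LemLong} follows. When $H$ is not abelian we have no substitute for that lemma. So the configurations $\CiBo_\emptyset$ and $\CiBo_1$ with a general Borel subgroup are not settled here, and neither is the general $Z^*$-theorem. Even for abelian $H$, in Pr\"ufer $2$-rank at least $2$ we prove only that $i\notin G'$, and not that $[G,i]$ has no involutions.

The proof of Theorem \ref{TheoFrobenius} does isolate the obstacle for Frobenius groups. Its Steps 2 and 3 use no nilpotence. They show that a connected Frobenius group of odd type splits whenever $Z(H)$ has an element of order $4$ and the stabilizer in $H$ of a generic line through $i$ meets $Z(H)$ outside $\<i\>$. So in a nonsplit example with a nilpotent complement, this stabilizer is infinite but meets $Z(H)$ only in $\<i\>$. The divisible part of $H$ is then nonabelian, and by \cite{CT23} a bad field of characteristic $0$ is interpretable. This seems to be the next case to examine.

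\begin{thebibliography}{BBC07}

\bibitem[AB08]{AB08}
T.~Alt\i nel and J.~Burdges.
On analogies between algebraic groups and groups of finite Morley rank.
{\em J. London Math. Soc.} 78 (2008), 213--232.

\bibitem[ABC08]{ABC08}
T.~Alt\i nel, A.~Borovik and G.~Cherlin.
{\em Simple groups of finite Morley rank}.
American Mathematical Society, 2008.

\bibitem[BBC07]{BBC07}
A.~Borovik, J.~Burdges and G.~Cherlin.
Involutions in groups of finite Morley rank of degenerate type.
{\em Selecta Math.} 13 (2007), 1--22.

\bibitem[BC09]{BC09}
J.~Burdges and G.~Cherlin.
Semisimple torsion in groups of finite Morley rank.
{\em J. Math. Log.} 9 (2009), 183--200.

\bibitem[BCJ07]{BCJ07}
J.~Burdges, G.~Cherlin and \'E.~Jaligot.
Minimal connected simple groups of finite Morley rank with strongly embedded subgroups.
{\em J. Algebra} 314 (2007), 581--612.

\bibitem[BN94]{BN94}
A.~Borovik and A.~Nesin.
{\em Groups of finite Morley rank}.
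Oxford University Press, 1994.

\bibitem[CJ04]{CJ04}
G.~Cherlin and \'E.~Jaligot.
Tame minimal simple groups of finite Morley rank.
{\em J. Algebra} 276 (2004), 13--79.

\bibitem[CT23]{CT23}
T.~Clausen and K.~Tent.
Mock hyperbolic reflection spaces and Frobenius groups of finite Morley rank.
{\em Model Theory} 2 (2023); arXiv:2104.10096.

\bibitem[DJ12]{DJ12}
A.~Deloro and \'E.~Jaligot.
Groups of finite Morley rank with solvable local subgroups.
{\em Comm. Algebra} 40 (2012); arXiv:0802.1394.

\bibitem[DJ13]{DJ13}
A.~Deloro and \'E.~Jaligot.
Lie rank in groups of finite Morley rank with solvable local subgroups.
{\em J. Algebra} 395 (2013); arXiv:1308.1059.

\bibitem[DJ16]{DJ16}
A.~Deloro and \'E.~Jaligot.
Involutive automorphisms of $N_\circ^\circ$-groups of finite Morley rank.
{\em Pacific J. Math.} 285 (2016); arXiv:1504.04593.

\bibitem[Fr\'e18]{Fre18}
O.~Fr\'econ.
Simple groups of Morley rank $3$ are algebraic.
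{\em J. Amer. Math. Soc.} 31 (2018), 643--659.

\bibitem[Gla66]{Gla66}
G.~Glauberman.
Central elements in core-free groups.
{\em J. Algebra} 4 (1966), 403--420.

\bibitem[Poi01]{Poi01}
B.~Poizat.
{\em Stable groups}.
American Mathematical Society, 2001.

\bibitem[PW16]{PW16}
B.~Poizat and F.~O.~Wagner.
Comments on a theorem by Olivier Fr\'econ.
Preprint, 2016.

\bibitem[Suz59]{Suz59}
M.~Suzuki.
On characterizations of linear groups, I.
{\em Trans. Amer. Math. Soc.} 92 (1959), 191--204.

\bibitem[Zam22]{Zam22}
S.~Zamour.
Quasi groupes de Frobenius dimensionnels.
arXiv:2204.02652.

\end{thebibliography}

\end{document}
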